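\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\poly}{\mathrm{poly}}

\title{Good Ulam Codes of Distance Approaching 1, by Sorting Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two permutations of $[n]$ are at Ulam distance $n-L$ if their longest common subsequence has length $L$. Goldenberg, Habib, and Karthik C.\ S.\ constructed explicit codes of constant rate in this metric with relative distance arbitrarily close to $1$, and decoded them in polynomial time up to a quarter of the distance. Their construction has logarithmically many stages of shuffling, controlled by an inner Ulam code and an algebraic geometry code.

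We give a simpler proof of their theorem. We regard the $n$ symbols as lines in a finite plane, let a Reed--Solomon codeword mark one point on each line, and sort the lines by their marks. Both the distance bound and the decoder come from the fact that two lines meet at most once. The proof works for every sufficiently large $n$, and it decodes up to half of the distance.
\end{abstract}

\section{Introduction}

Codes whose codewords are permutations go back to Slepian~\cite{Sle65}. When an error removes a symbol and reinserts it elsewhere, as in some models of flash memory, the relevant metric is the Ulam distance, which counts the symbols that must be moved to turn one permutation into another. A set of $M$ permutations of $[n]$ has \emph{rate} $\log M/\log(n!)$, and its \emph{relative distance} is the least Ulam distance between two of its members, divided by $n$.

Farnoud, Skachek, and Milenkovic~\cite{FSM13} began the systematic study of these codes. One of their reductions, applied to the permutation codes of Goldreich and Wigderson~\cite{GW23}, gives explicit codes whose rate and relative distance are both positive constants. Goldenberg, Habib, and Karthik C.\ S.~\cite{GHK24} then brought the relative distance arbitrarily close to $1$.

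A codeword of a constant rate code carries $\Omega(n\log n)$ bits. Both \cite{GW23} and \cite{GHK24} collect these bits over $\Theta(\log n)$ stages, each of which shuffles groups of constant size. Can all the bits be placed in a single step?

\subsection{Our Contribution}

We show that one sort suffices.

\begin{theorem}\label{thm:main}
Let $n$ be a positive integer and let $16n^{-1/6}\le \eta\le \frac1{100}$. There are an integer $M$ and an injective map $S\colon[M]\to\mathcal S_n$ such that the following hold.
\begin{itemize}
\item $M\ge (n!)^{\epsilon}$, where $\epsilon=\frac13\left(\frac{\eta}{24}\right)^3$.
\item $S$ has relative distance $\delta_S\ge 1-\eta$.
\item $S(x)$ can be computed from $x\in[M]$ in deterministic $\poly(n)$ time.
\item Given $\pi\in\mathcal S_n$, one can find in deterministic $\poly(n)$ time the message $x^*\in[M]$, whenever there is one, for which $S(x^*)$ is at Ulam distance less than $\frac{\delta_S}{2}n$ from $\pi$.
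\end{itemize}
\end{theorem}

The main theorem of~\cite{GHK24} asserts, for every large integer $q$ and all lengths $n=q^\ell$, a positive rate depending only on $q$, relative distance $1-q^{-\Omega(1)}$, polynomial time encoding, and polynomial time decoding within radius $\frac{\delta_S}{4}n$. It follows from Theorem~\ref{thm:main} by taking $\eta=16q^{-1/6}$, which is admissible for all $\ell\ge1$ once $q$ is large. Our decoding radius is twice as large; improving it was posed as a question in~\cite{GHK24}.

For intuition, throw $n$ numbered balls into a row of $N\ll n$ bins, and read off a permutation bin by bin. Along any subsequence of this permutation the bin changes fewer than $N$ times, so most balls of a long subsequence share a bin with the ball after them. Now suppose that each ball is allowed only certain bins, and that two balls have at most one allowed bin in common. Then the numbers on two balls that share a bin tell us which bin it is. Hence a long subsequence reveals where most of its balls were thrown, and two throws with a long common subsequence must agree on many balls. Taking the bins to be points and the balls to be lines achieves this, while leaving each ball $n^{\Omega(1)}$ choices.

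\subsection{Related Works}

The closest work is~\cite{GHK24}, which contains the only earlier proof of the theorem that we know; see Section~\ref{sec:compare}. Several of our ingredients have precedents. Beame, Blais, and Huynh-Ngoc~\cite{BBH09} ordered symbols by algebraically defined keys to obtain small families of permutations with short common subsequences. Farnoud and Milenkovic~\cite{FM14} used ordered set partitions and block designs to build multipermutation codes in the Ulam metric. Wang, Nguyen, Chee, and Vu~\cite{WNCV24} studied a permutation through the successor of each symbol, and related the Ulam metric to the Hamming metric with the loss of a factor of $3$.

Reducing insertions and deletions to Hamming errors, by means of a fixed structure that admits few false matches, is the idea behind the synchronization strings of Haeupler and Shahrasbi~\cite{HS21}. These were combined with list recovery in~\cite{HSS18}, and were used in~\cite{BDG25} to embed the Hamming metric into the edit metric over fixed alphabets. Our Hamming-metric code is classical. It consists of Reed--Muller codewords viewed inside a Reed--Solomon code, following Kasami, Lin, and Peterson~\cite{KLP68}. Pellikaan and Wu~\cite{PW04} used the same view for list decoding.

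\section{Notations}

Let $[n]=\{0,1,\dots,n-1\}$, and let $\mathcal S_n$ be the set of permutations of $[n]$, written as strings. For $\pi,\pi'\in\mathcal S_n$, we write $L(\pi,\pi')$ for the maximum length of a common subsequence. It is computable in $\poly(n)$ time by dynamic programming, and $d_U(\pi,\pi')=n-L(\pi,\pi')$ is the Ulam metric. The Hamming metric is denoted by $d_H$.

Throughout, $n$ and $\eta$ are as in Theorem~\ref{thm:main}; in particular $n\ge1600^6$. Fix a power of two $m\in[n^{1/3},2n^{1/3}]$ and, by Bertrand's postulate, a prime $p\in[\sqrt n,2\sqrt n]$. Then
\begin{equation}\label{eq:params}
m\le p,\qquad n\le p^2,\qquad N:=mp\le 4n^{5/6}\le \frac{\eta n}{4}.
\end{equation}

\section{Construction of the Code}

We call the $N$ elements of $[m]\times[p]$ \emph{points}, and order them lexicographically. Write each symbol $i\in[n]$ as $i=ap+b$ with $a,b\in[p]$, and assign to it the \emph{line}
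\[
\Lambda_i=\{(u,\,(au+b)\bmod p): u\in[m]\}.
\]
Since $p$ is prime and $m\le p$, the lines of two different symbols have at most one point in common.

A word $w\in[m]^n$ gives each symbol $i$ a \emph{mark} $P_w(i)$, namely the point of $\Lambda_i$ with first coordinate $w_i$. Define $\pi_w\in\mathcal S_n$ by
\begin{center}
\emph{listing the symbols in nondecreasing order of their marks,}
\end{center}
with ties broken in favor of the smaller symbol. Our code is $\{\pi_w:w\in C\}$, for a \emph{marking set} $C\subseteq[m]^n$ chosen in the next section.

For a toy example, take $n=9$, $p=3$, $m=2$, and $w=011010100$. The symbols $0,\dots,8$ receive the marks $00,11,12,00,12,02,12,01,02$. Therefore $\pi_w=0\,3\mid 7\mid 5\,8\mid 1\mid 2\,4\,6$, where the bars show the changes of mark.

\section{Parameters of the Code}

We now establish the first three items of Theorem~\ref{thm:main}. The following observation is all that we use about sorting, both here and in the decoder.

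\begin{obs}\label{obs:meet}
Let $i_1,\dots,i_t$ be a subsequence of $\pi_w$. For all but at most $N$ indices $s\in\{1,\dots,t\}$, we have $s<t$ and
\[
\Lambda_{i_s}\cap\Lambda_{i_{s+1}}=\{P_w(i_s)\}.
\]
\end{obs}
\begin{proof}
For each point that occurs as a mark in the subsequence, discard the last index at which it occurs. The marks are sorted, so every remaining index $s$ has $P_w(i_s)=P_w(i_{s+1})$. This point lies on both lines, and they have no other common point.
\end{proof}

\begin{claim}\label{claim:dist}
For all $w,w'\in[m]^n$, we have $d_U(\pi_w,\pi_{w'})\ge d_H(w,w')-2N$.
\end{claim}
\begin{proof}
Let $i_1,\dots,i_t$ be a longest common subsequence, and apply Observation~\ref{obs:meet} to both $w$ and $w'$. For all but $2N$ indices $s$, each of $P_w(i_s)$ and $P_{w'}(i_s)$ is the intersection point of $\Lambda_{i_s}$ and $\Lambda_{i_{s+1}}$, and so $w_{i_s}=w'_{i_s}$. Thus $t-2N\le n-d_H(w,w')$.
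\end{proof}

So $C$ only has to be a good code in the Hamming metric. Let $F\subset K$ be the fields with $m$ and $m^3$ elements, and identify $F$ with $[m]$ as a set. As $n\le|K|\le8n$, we can fix distinct $z_0,\dots,z_{n-1}\in K$. Put
\[
k=\left\lfloor \frac{\eta n}{2}\right\rfloor,\qquad d=\left\lceil\frac{\eta n}{6m^2}\right\rceil .
\]
The next claim is proved in Section~\ref{sec:marking}.

\begin{claim}\label{claim:V}
There is an $F$-linear space $V\subseteq K[Z]$ of dimension $d^3$, with a basis computable in $\poly(n)$ time, such that every $f\in V$ has degree at most $k$ and maps $K$ into $F$.
\end{claim}

Let $M=|V|=m^{d^3}$. For $x\in[M]$, let $f_x\in V$ be the polynomial whose coordinates in this basis are the base-$m$ digits of $x$. We take $C=\{w(x):x\in[M]\}$, where
\[
w(x)=(f_x(z_0),\dots,f_x(z_{n-1})),\qquad\text{and we set}\qquad S(x)=\pi_{w(x)} .
\]

\paragraph{Distance.} Distinct polynomials in $V$ agree on at most $k$ elements of $K$. By Claim~\ref{claim:dist} and~\eqref{eq:params}, for $x\ne x'$ we get $d_U(S(x),S(x'))\ge n-k-2N\ge(1-\eta)n$. In particular, $S$ is injective.

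\paragraph{Rate.} From $m\le2n^{1/3}$ we get $d\ge\frac{\eta}{24}n^{1/3}$. Hence $M=m^{d^3}\ge n^{d^3/3}\ge n^{\epsilon n}\ge(n!)^\epsilon$.

\paragraph{Encoding.} The prime $p$ and the fields have size $O(n)$, and can be found by exhaustive search. Computing $S(x)$ then takes $n$ polynomial evaluations and one sort.

\subsection{Explicit Construction of the Marking Set}\label{sec:marking}

\begin{proof}[Proof of Claim~\ref{claim:V}]
The $m^9$ polynomials $\alpha Z+\beta Z^m+\gamma Z^{m^2}$, with $\alpha,\beta,\gamma\in K$, define $F$-linear maps $K\to K$. These maps are distinct because $m^2<|K|$, so they account for all $m^9$ such maps. In particular, the three coordinate functions $K\to F$ of an $F$-basis of $K$ are given by polynomials $T_1,T_2,T_3$ of degree at most $m^2$, which we can find by exhaustive search.

Let $V$ be the $F$-span of the $d^3$ products
\[
T_1^{e_1}T_2^{e_2}T_3^{e_3},\qquad e_1,e_2,e_3\in[d].
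\]
Each product maps $K$ into $F$ and has degree at most $3(d-1)m^2<\eta n/2$. The products are linearly independent over $F$. Indeed, $(T_1,T_2,T_3)$ maps $K$ onto $F^3$, we have $d\le m$ since $n\le m^3$, and a nonzero polynomial of degree less than $m$ in each variable cannot vanish on all of $F^3$.
\end{proof}

\subsection{Comparison with the Construction of Goldenberg, Habib, and Karthik}\label{sec:compare}

The construction in~\cite{GHK24} starts from an inner Ulam code on $q$ symbols. It runs $\log_q n$ stages, in each of which a codeword of an algebraic geometry code selects inner permutations to apply to groups of $q$ positions. The distance proof finds the first stage at which two messages differ, and shows that later stages preserve the order within that stage's groups. The decoder recovers the stages one at a time, decoding the inner and outer codes at each.

Here a symbol receives all of its $\Theta(\log n)$ bits at once, so there are no stages and there is no inner code. The alphabet $[m]$ also grows polynomially with $n$, which is why ordinary polynomials can replace algebraic geometry codes. The one coding-theoretic result that we import is Sudan's algorithm for Reed--Solomon codes.

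\section{Efficient Decoding of the Code}

It remains to prove the last item of Theorem~\ref{thm:main}. We use Sudan's algorithm in the following form.

\begin{theorem}[Sudan~\cite{Sud97}]\label{thm:sudan}
Given a finite field $K$, an integer $k\ge1$, and a set $E\subseteq K\times K$, one can list in deterministic $\poly(|K|,k)$ time all $f\in K[Z]$ of degree at most $k$ whose graph contains more than $\sqrt{2k|E|}$ elements of $E$.
\end{theorem}

We recall the short argument. Let $D=\lfloor\sqrt{2k|E|}\rfloor$. There are at least $(D+1)^2/(2k)>|E|$ monomials $Z^aY^b$ with $a+kb\le D$, so some nonzero linear combination $Q(Z,Y)$ of them vanishes on $E$. For $f$ as above, $Q(Z,f(Z))$ has degree at most $D$ and more than $D$ roots. Hence $Y-f(Z)$ divides $Q$, and all such factors can be found within the stated time~\cite{RR00}.

\medskip
On input $\pi\in\mathcal S_n$, our decoder does the following.
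\begin{enumerate}
\item For each symbol $i$, intersect $\Lambda_i$ with the line of each of the next three symbols in $\pi$ (fewer at the end of $\pi$). For each intersection point $(u,v)$, put $(z_i,u)$ into a set $E$.
\item Apply Theorem~\ref{thm:sudan} to $E$. By linear algebra over $F$, find the messages $x$ for which $f_x$ is on the list. Among these, if there are any, output one that minimizes $d_U(\pi,S(x))$.
\end{enumerate}
This takes $\poly(n)$ time. Since $|E|\le3n$, the threshold in Theorem~\ref{thm:sudan} is
\[
\sqrt{2k|E|}\le\sqrt{3\eta}\cdot n<\frac n5 .
\]

Suppose that $d_U(\pi,S(x^*))<\frac{\delta_S}{2}n$. Then $\pi$ and $S(x^*)$ have a common subsequence $i_1,\dots,i_t$ with $t>n/2$. Discard the at most $N$ exceptional indices of Observation~\ref{obs:meet} for $w=w(x^*)$. Discard also every $s<t$ for which $i_{s+1}$ stands four or more positions after $i_s$ in $\pi$. There are fewer than $n/4$ of these, because the gaps sum to less than $n$. For every remaining $s$, Step~1 intersects $\Lambda_{i_s}$ with $\Lambda_{i_{s+1}}$, obtains the mark $P_w(i_s)$, and puts $(z_{i_s},f_{x^*}(z_{i_s}))$ into $E$. So the graph of $f_{x^*}$ contains at least
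\[
\frac n2-N-\frac n4\ \ge\ \frac{(1-\eta)n}{4}\ >\ \frac n5
\]
elements of $E$, and $f_{x^*}$ is on the list. By the triangle inequality, every other codeword is at distance more than $\frac{\delta_S}{2}n$ from $\pi$. The decoder therefore outputs $x^*$, which completes the proof of Theorem~\ref{thm:main}.\qed

\section{Conclusion}

Sorting marked lines turns any Hamming-metric code of length $n$ over $m\approx n^{1/3}$ letters into a code in $\mathcal S_n$, at a cost of $O(n^{5/6})$ in distance. Applied to a subcode of a Reed--Solomon code, it gives the theorem of~\cite{GHK24}, with decoding up to half of the distance.

Our rate is $\Omega(\eta^3)$ at relative distance $1-\eta$, whereas rates approaching $\eta$ are attained by nonexplicit codes~\cite{FSM13}. The question in~\cite{GHK24} of matching such codes explicitly is not settled by our construction.

\end{document}
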